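# Integrability on every symplectic leaf of a singular Poisson reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehér and Fairon showed that an integrable system with suitable action variables and a compact symmetry group $K$ stays integrable on the principal stratum of $M/K$, and on the symplectic leaves of a dense open subset of it. We treat every leaf of every stratum, including leaves that lie entirely in the singular set of the original integrals. For symplectic and quasi-Hamiltonian systems with tame integrals, such as algebraic ones, every leaf inherits integrability and carries action variables on a dense open set. No torus action or isotropy condition is assumed. In the smooth category we replace the hypotheses of Fehér and Fairon by a necessary and sufficient condition. For the three doubles of a compact group, and for arbitrary multicurves on moduli spaces of flat connections, one finite set of global integrals is complete on all strata and all leaves.

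## 1. Introduction

### 1.1 Setting

A compact connected Lie group $K$ acts on a manifold $M$ with a bivector $P$. As in [FF, Scenario 2.11], $P$ is an invariant Poisson structure, a Poisson structure for which the action is Poisson–Lie, or a quasi-Poisson structure. Write $V_h=P^\sharp dh$ and $\{f,h\}=df(V_h)$, and let $\xi_M$ be the vector field generated by $\xi\in\mathfrak k$. In all three cases the $K$-invariant functions form a Poisson algebra. Their vector fields are $K$-invariant, and commute when the functions commute.

Let $\pi:M\to M/K$ be the projection. A *stratum* is a connected component $N$ of an orbit-type manifold of $M/K$. The map $\pi^{-1}(N)\to N$ is a submersion, and $V_f$ is tangent to $\pi^{-1}(N)$ for $K$-invariant $f$. By the slice theorem, smooth functions on $N$ come locally from $K$-invariant functions. So $N$ is a Poisson manifold. A *leaf* is a symplectic leaf of a stratum.

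Throughout, $\mathfrak H\subset C^\infty(M)^K$ is a linear space of commuting functions with complete flows $\phi^H_t$. This is condition 1) of the Scenario. The flows descend to every stratum and leaf. The words *orbit* and *integral* refer to these flows unless $K$ is mentioned.

On each of these manifolds, $D$ denotes the span of the vector fields of $\mathfrak H$. Its dimension is constant along orbits. If $V_{H_1},\dots,V_{H_r}$ form a basis of $D_x$, then the orbit of $x$ is its orbit under the $\mathbb R^r$-action they generate.

On a connected symplectic manifold, $\mathfrak H$ is *integrable of rank $r$* in the sense of [FF, Definition 1.1] if, on a dense open set, $\dim D=r$ and $D$ is the common kernel of the differentials of the global smooth integrals. We allow $r=0$. A *generalized torus* is a group $U(1)^a\times\mathbb R^b$.

### 1.2 Previous results

Fehér and Fairon impose three further conditions:

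2) On a connected dense open set $Y\subset M$, independent commuting $K$-invariant functions $H_1,\dots,H_\ell$ generate a proper effective action of a generalized torus $G$.
3) On $Y$ the elements of $\mathfrak H$ are functions of the $H_i$, and their differentials have the same span as the $dH_i$.
4) On the principal orbit type set $Y_0\subset Y$ of $K\times G$, the isotropy groups lie in $K$.

Their main theorem [FF, Theorem 2.14] asserts integrability on the principal stratum $M_*/K$. It also gives integrability, with action variables, on those leaves of $(Y\cap M_*)/K$ that meet $Y_0/K$. They describe the other strata as wide open.

The general reduction theorems of Zung [Z] and Jovanović [J] concern generic points of $M/K$. Generic results for doubles and moduli spaces are in [R, F23, AR]. Fehér [F26] treats unreduced collective Hamiltonians whose momentum map may have only singular values.

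The results on singular strata that I know concern the spin Calogero–Moser–Sutherland system on $T^*SU(n)$. Chen, Jiang, Reshetikhin and Xiao [CJRX] study $n=2,3$. Ma and Zhang [MZ] treat all $n$, over sets of simple spectra and on loci where the spectral torus acts freely.

### 1.3 New results

**Definition.** An *action chart* in a symplectic manifold is a nonempty flow-invariant open set $W\cong G\times Q$, where $G$ is a generalized torus and $Q$ an open cube, such that:

- translation by $G$ is Hamiltonian;
- the components $I_1,\dots,I_r$ of its momentum map are among the coordinates of $Q$;
- every $H\in\mathfrak H$ is a function of $I_1,\dots,I_r$ on $W$.

The chart is *exact* if the differentials $dH$ span the $dI_j$ at each point. A manifold is *filled* by charts if some disjoint union of charts is dense in it.

In any action chart, the functions of $I$ form an integrable system containing $\mathfrak H$, and the flows are linear. In an exact chart, the $I_j$ are generalized action variables for $\mathfrak H$ itself, in the sense of [FF, Definition 1.2].

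Call a set or map *tame* if it is definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. Semialgebraic maps, the real exponential and logarithm, and analytic maps on compact analytic manifolds are tame.

**Theorem A.** *Let $M\subset\mathbb R^n$, $P$ and the $K$-action be real analytic, with $M$ and the action tame. Assume:*

**(N)** *There is a continuous 2-form $\omega$ on $M$ with $\omega(V_f,V_h+\xi_M)=\{f,h\}$ for all $K$-invariant $f,h$ and all $\xi\in\mathfrak k$.*

**(T)** *There is a tame map $F:M\to\mathbb R^k$, possibly discontinuous, that is constant on orbits and satisfies, at a dense set of points of differentiability,*
$$\omega(u,\,u'+\xi_M)=0\qquad\text{for all }u,u'\in\ker dF,\ \xi\in\mathfrak k. \tag{1}$$

*Then there is one tame $K$-invariant map $q:M\to\mathbb R^n$, constant on orbits, with the following properties. Let $S$ be any leaf of any stratum, or any flow-invariant analytic symplectic submanifold of a leaf.*

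1. *On a dense open flow-invariant subset of $S$, the map induced by $q$ is smooth, has locally constant rank, and has isotropic fibres.*
2. *$S$ is filled by action charts.*

Condition (N) holds for symplectic manifolds and for quasi-Hamiltonian spaces [AMM], because there $\omega(V_f,\cdot)=df$ for $K$-invariant $f$, with a suitable sign of $\omega$. Given (N), condition (T) holds in each of the following cases.

- There are tame integrals $F$ with $\ker dF=D$ on a dense set.
- Conditions 2) and 3) hold, and $Y$ and the $G$-action are tame. Take a tame map on $Y$ whose fibres are the $G$-orbits (see §4), and extend it by a constant.
- $M$ is symplectic, the action has a tame momentum map, and the system is Liouville or noncommutatively integrable with tame integrals. These need not be $K$-invariant: append the momentum map to them.

A chart with noncompact $G$ has infinite volume. So the case of trivial $K$ already gives the following.

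**Corollary.** *Let a Hamiltonian system on a compact analytic symplectic manifold be Liouville integrable with analytic integrals. Then every compact invariant analytic symplectic submanifold has a dense open subset fibred by invariant isotropic tori with quasi-periodic motion.*

The next theorem needs no analyticity and none of conditions 2)–4).

**Theorem B.** *Let $N$ be a flow-invariant open subset of a stratum or of a leaf. The following are equivalent:*

**(a)** *The points whose orbits are locally closed form a residual subset of $N$.*

**(b)** *On some dense open flow-invariant subset, $D$ is the common kernel of the differentials of the smooth integrals defined there.*

*If $N$ is open in a leaf, they are also equivalent to:*

**(c)** *$N$ is filled by exact action charts.*

*An orbit in $N$ is locally closed whenever an orbit above it in $M$ is. If these conditions hold, and the orbits in $N$ are those of a proper action or a dense set of them is compact, then the integrals in (b) can be taken smooth on all of $N$.*

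Under conditions 2) and 3), the orbits in $Y$ are those of a proper action, and it stays proper modulo $K$. So Theorem B applies to the part of every stratum and leaf that lies in $Y/K$. Condition 4) is needed only to make $G$ act generically freely after reduction.

In the examples of [FF] we obtain exact charts and global integrals on every leaf. We consider:

1. $T^*K$, with either family of Hamiltonians of [FF, §3];
2. the Heisenberg double of a simple, simply connected $K$, with either family of [FF, §4];
3. the quasi-Poisson manifold $\operatorname{Hom}(\pi_1\Sigma,K)$, for a compact connected oriented surface $\Sigma$ with nonempty boundary. Here $\mathfrak H$ is generated by the class functions of the holonomies along any disjoint simple closed curves $\gamma_1,\dots,\gamma_k$.

Case 3 includes the quasi-Poisson double and the systems left open in [FF, §5.4 and Appendix B.2]. Closed surfaces correspond to the leaves with trivial boundary holonomy.

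**Theorem C.** *In each case there is a finite set $\mathfrak F$ of $K$-invariant analytic integrals on $M$ with the following property. On every stratum and every leaf $N$ there is a dense open set on which $\dim D$ is constant and $\ker d(\mathfrak F|_N)=D$. In particular, $\mathfrak H$ is integrable on every leaf, and every leaf is filled by exact action charts.*

*In case 3, suppose that $K$ is semisimple of rank $\ell$, that $\chi(\Sigma)<0$, and that the $\gamma_i$ are noncontractible, not boundary-parallel and pairwise nonisotopic. Then, on the principal stratum, the generic dimension of $D$ and the functional dimension of $\mathfrak H$ both equal $k\ell$.*

This goes beyond [FF] even in the principal stratum. Take the four-holed sphere of [FF, §5.2] with $K=SU(n)$, $n\ge4$. Let $C_1$ and $C_2$ each have an eigenvalue of multiplicity $n-1$, and let $C_3$ be generic. The triple is irreducible, but $C_1C_2$ has a repeated eigenvalue along the whole leaf. So this leaf misses $Y/K$.

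Section 6 shows that neither tameness nor (N) can be dropped from Theorem A, and that its charts need not be exact. We do not claim that the union of the charts is connected, nor that the global stratified Poisson-chain axioms of [CJRX] hold.

Tame integrals were introduced by Taimanov [T]. The recent preprints [E1, E2] concern another restriction on the singular dynamics of analytic integrable systems, the vanishing of entropy.

## 2. Proof of Theorem B

To fill a manifold by charts, it suffices to find a chart in every nonempty flow-invariant open subset. Indeed, take a maximal disjoint family of charts. The complement of the closure of its union is open and flow-invariant, hence empty.

**Lemma 1.** *If an orbit $\mathcal O\subset M$ is locally closed, so is $K\mathcal O$.*

*Proof.* The set $\partial\mathcal O=\overline{\mathcal O}\setminus\mathcal O$ is closed and flow-invariant. Suppose that $kx\in\partial\mathcal O$ for some $x\in\mathcal O$ and $k\in K$. Since $K$ commutes with the flows, $k\overline{\mathcal O}\subset\partial\mathcal O$. Hence $k^jx\in\partial\mathcal O$ for all $j\ge1$. Some sequence of positive powers of $k$ tends to the identity, so $x\in\partial\mathcal O$, a contradiction.

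Thus $K\mathcal O=K\overline{\mathcal O}\setminus K\partial\mathcal O$, and both sets on the right are closed. ∎

It follows that $\pi(\mathcal O)$ is locally closed in $M/K$, and hence in any stratum or leaf containing it.

**Lemma 2.** *Let $q:W\to Q$ be a surjective submersion from a symplectic manifold. Let $Z$ be a complete vector field tangent to the fibres, with $\iota_Z\omega=q^*\alpha$. If the time-one map of $Z$ is symplectic, then $d\alpha=0$.*

*Proof.* The form $L_Z\omega=q^*d\alpha$ is preserved by the flow of $Z$. So the time-one map pulls $\omega$ back to $\omega+q^*d\alpha$. ∎

The next proof combines a Baire argument in the manner of Glimm [Gl] with the classical period-lattice construction [Du, FS].

**Proposition 3.** *Let $\mathfrak H$ have complete commuting flows on a nonempty Poisson manifold $N$, and assume (a). Then $N$ contains a nonempty open set $W\cong G\times Q$ whose orbits are the sets $G\times\{s\}$. If $N$ is symplectic, $W$ can be chosen to be an exact action chart.*

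*Proof.* Let $r$ be the maximum of $\dim D$. Pass to a nonempty flow-invariant open set on which fixed fields $V_{H_1},\dots,V_{H_r}$ form a basis of $D$. They generate a locally free $\mathbb R^r$-action. Let $Q$ be a small embedded ball of codimension $r$, transverse to the orbits.

*A transversal meeting each orbit at most once.* The points of $Q$ with locally closed orbit form a nonmeagre subset of $Q$. Otherwise such points would form a meagre subset of a flow box. A locally closed orbit of a Lie group is embedded, so each such point $s$ is isolated in $\mathcal O(s)\cap Q$.

For a countable base $\{Q_j\}$ of $Q$, put
$$E_j=\{s\in Q_j:\mathcal O(s)\cap Q_j=\{s\}\}.$$
A second intersection with $Q_j$ persists for nearby orbits, by transversality. So $E_j$ is closed in $Q_j$. The union of the $E_j$ is nonmeagre, so some $E_j$ contains a ball. Replace $Q$ by this ball. Then $W=\mathbb R^r\cdot Q$ is open, and $q(t\cdot s)=s$ defines a submersion $q:W\to Q$ whose fibres are the orbits.

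*The periods.* Let $\Lambda_s\subset\mathbb R^r$ be the stabilizer of $s\in Q$. It is discrete. By the implicit function theorem, each of its elements extends uniquely to a smooth local family of periods. Choose $s_0$ where the rank $a$ of $\Lambda_s$ is maximal, and extend a basis of $\Lambda_{s_0}$ to periods $\lambda_1(s),\dots,\lambda_a(s)$.

These form a basis of $\Lambda_s$ for $s$ near $s_0$. If not, maximality of $a$ gives points $s_n\to s_0$ and nonzero periods $\sum_jc_{nj}\lambda_j(s_n)$ with $|c_{nj}|\le\frac12$. A subsequence converges to an element of $\Lambda_{s_0}$, which must be $0$. This contradicts the local uniqueness of the zero period.

Shrink $Q$ and complete the $\lambda_j$ to a basis of $\mathbb R^r$ by constant vectors $\lambda_{a+1},\dots,\lambda_r$. Put $G=(\mathbb R/\mathbb Z)^a\times\mathbb R^{r-a}$. Then
$$G\times Q\to W,\qquad(\theta,s)\mapsto\Big(\sum_j\theta_j\lambda_j(s)\Big)\cdot s$$
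is a diffeomorphism.

*The actions.* Suppose that $N$ is symplectic. The translations are generated by $Z_j=\sum_i(\lambda_{ji}\circ q)V_{H_i}$. We have $\iota_{Z_j}\omega=q^*\alpha_j$, where $\alpha_j=\sum_i\lambda_{ji}\,dH_i$. The form $\alpha_j$ is closed, by Lemma 2 if $j\le a$ and trivially if $j>a$.

Write $\alpha_j=dI_j$, and shrink $Q$ to a cube whose coordinates include the $I_j$. The differentials of $\mathfrak H$ have the same span as the $dI_j$. So $W$ is an exact action chart. ∎

*Proof of Theorem B.* Assume (a). By Proposition 3, a disjoint union of sets $G\times Q$ is dense in $N$. Functions on the cubes $Q$ are integrals. This gives (b), and (c) in the symplectic case. Clearly (c) implies (b).

Assume (b), and let $x$ be a point of the dense open set. Choose $\dim N-\dim D_x$ integrals independent at $x$. Near $x$, their level set is a submanifold of the same dimension as the orbit, and it contains the orbit. So the two coincide near $x$. This proves (a).

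The assertion about orbits in $M$ follows from Lemma 1. Finally, let $C\subset Q$ be compact. The set $G\times C$ is closed in $N$ if $G$ is compact or if the orbits are those of a proper action. In those cases, compactly supported functions on $Q$ extend by zero to smooth integrals on $N$. ∎

## 3. From isotropic fibres to action variables

A *complete set of integrals* on a symplectic manifold $W$ is a submersion $q:W\to\mathbb R^m$ that is constant on orbits and has isotropic fibres.

The usual action-angle theorems assume that the fibres are compact, or that the integrals have complete flows [FS]. Neither will be available here. We use only the completeness of $\mathfrak H$. The idea of extracting a Hamiltonian from a closed loop is classical; see [Z].

**Proposition 4.** *Let $\mathfrak H$ have complete commuting flows on a nonempty symplectic manifold that admits a complete set of integrals. Then the manifold contains an action chart.*

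*Proof.* Consider pairs $(W,\mathfrak H')$ with the following properties:

- $W$ is a nonempty open subset;
- $\mathfrak H'\supset\mathfrak H|_W$ is a linear space of commuting functions with complete flows on $W$;
- $\mathfrak H'$ has a complete set of integrals on $W$;
- its distribution $D'$ has constant dimension $r$.

Such pairs exist: restrict $\mathfrak H$ to the set where $\dim D$ is maximal. Choose a pair with $r$ maximal. Passing to a nonempty $\mathfrak H'$-invariant open subset preserves all these properties.

We show that, after doing so, every $\mathfrak H'$-orbit is locally closed. Proposition 3 then gives an exact chart for $\mathfrak H'$, which is an action chart for $\mathfrak H$. In the rest of the proof, orbits and integrals refer to $\mathfrak H'$.

*Step 1: a commuting frame on the fibres.* Among complete sets $q=(q_1,\dots,q_m)$ on nonempty flow-invariant open subsets of $W$, choose one with $m$ maximal. On any flow-invariant open subset of its domain, every integral $f$ has $df\in\operatorname{span}(dq_i)$. Otherwise $(q,f)$ would be a larger complete set on the flow-invariant open set where it is a submersion.

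Choose a coordinate box on which $q$ is the projection to a cube $Q$. Replace $W$ by the union of the orbits meeting this box. Every integral on $W$ is now a smooth function of $q$, first on the box and then everywhere by invariance. This applies to the brackets $\{q_i,q_j\}$. So $Q$ has a Poisson structure for which $q$ is a Poisson map.

At each point, $\alpha\mapsto P^\sharp q^*\alpha$ identifies $T^*Q$ with $(\ker dq)^\omega$, which contains $\ker dq$. It therefore identifies the kernel of the Poisson tensor of $Q$ with $\ker dq$. So that tensor has constant corank $k=\dim W-m$.

After shrinking $Q$, and $W$ accordingly, choose independent Casimirs $c_1,\dots,c_k$ on $Q$. The fields $X_i=V_{c_i\circ q}$ form a frame of $\ker dq$. They commute with each other and with the flows of $\mathfrak H'$. Hence, for $H\in\mathfrak H'$, the coefficients of $V_H$ in this frame are locally constant along the fibres.

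*Step 2: an orbit that is not locally closed gives a new complete flow.* For small $\epsilon\in\mathbb R^k$, let $\psi_\epsilon$ be the local time-one map of $\sum\epsilon_iX_i$. For $x\in W$, the map $\epsilon\mapsto\psi_\epsilon(x)$ is a chart of the fibre through $x$. Let $\mathfrak d\subset\mathbb R^k$ be the subspace corresponding to $D'_x$.

The points $\psi_\epsilon(x)$ with $\epsilon\in\mathfrak d$ lie in the orbit of $x$. If, for every $x$, these are the only points of the orbit near $x$, then all orbits are locally closed. Suppose instead that
$$\phi_1^H(x)=\psi_{\epsilon_0}(x)$$
for some $x$, some $H\in\mathfrak H'$ and some small $\epsilon_0\notin\mathfrak d$.

The implicit function theorem gives a unique smooth $\epsilon(y)$ near $\epsilon_0$, for $y$ near $x$, with $\phi^H_1(y)=\psi_{\epsilon(y)}(y)$. The local flows commute with each other and with $\phi^H_1$. By uniqueness, $\epsilon$ is locally constant along the fibres. So $\epsilon=\bar\epsilon\circ q$ near $x$, where $\bar\epsilon$ is defined on a ball $Q'\ni q(x)$. On $q^{-1}(Q')$ define
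$$Z=\sum_i(\bar\epsilon_i\circ q)X_i .$$
The flows of $\mathfrak H'$ preserve $Z$.

Let $E$ be the set of $y$ for which the $Z$-trajectory $\phi^Z_s(y)$ exists for $0\le s\le1$ and ends at $\phi_1^H(y)$. For $y\in E$, the formula
$$\phi^Z_{j+s}(y)=\phi^H_j\big(\phi^Z_s(y)\big),\qquad j\in\mathbb Z,\ 0\le s\le1,$$
extends the trajectory to all times, and shows that it stays in $E$. The set $E$ is also $\mathfrak H'$-invariant. Hence its interior $\Omega$, which contains $x$, is invariant under $\mathfrak H'$ and $Z$, and $Z$ is complete on $\Omega$.

*Step 3: the new flow is Hamiltonian.* We have $\iota_Z\omega=q^*\alpha$ with $\alpha=\sum\bar\epsilon_i\,dc_i$. On $\Omega$, the time-one map of $Z$ is the symplectic map $\phi_1^H$. By Lemma 2, $\alpha=dI$ on a ball $Q''\subset q(\Omega)$ around $q(x)$.

On $\Omega\cap q^{-1}(Q'')$, the space $\mathfrak H'+\mathbb R\,(I\circ q)$ has complete commuting flows, and $q$ is a complete set of integrals for it. Since $\epsilon_0\notin\mathfrak d$, its distribution has dimension $r+1$ at $x$. Restricting to the invariant open set where the dimension is $r+1$ contradicts the maximality of $r$. ∎

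## 4. Proof of Theorem A

We use the following standard facts [vdD, vdDM].

- Sets defined from tame sets by first-order formulas are tame.
- *Definable choice.* A tame family of nonempty sets has a tame section. The classes of a tame equivalence relation are the fibres of a tame map that selects a representative of each class.
- *Monotonicity.* A tame function on $(0,\varepsilon)$ has a limit in $[-\infty,\infty]$ at $0$.
- *Analytic cell decomposition.* The domain of a tame map has a finite cylindrical decomposition into analytic cells on which the map is analytic.

The next lemma is a form of the wing lemma from stratification theory.

**Lemma 5.** *Let $B\subset\mathbb R^d$ be an open ball, and let $\sigma_t:B\to\mathbb R^n$, $0<t<1$, be a tame family converging pointwise to $\sigma$ as $t\to0$. Then there is a dense set of points $b$ near which $\sigma$, and $\sigma_t$ for all small $t$, are $C^1$, and at which $d_b\sigma_t\to d_b\sigma$.*

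*Proof.* By cell decomposition, every ball in $B$ contains a ball $B'$ such that $\sigma$ is $C^1$ on $B'$ and $(b,t)\mapsto\sigma_t(b)$ is $C^1$ on some $B'\times(0,\varepsilon)$. Let $g(b,t)$ be a component of $\sigma_t(b)-\sigma(b)$.

If $\partial_ig(b,t)$ does not tend to $0$, then by monotonicity $b$ lies in one of the closed sets
$$A_j^\pm=\{b\in B':\ \pm\partial_ig(b,t)\ge1/j\ \text{ for all }0<t<1/j\},\qquad j>1/\varepsilon .$$
None of these has interior. Otherwise, for some $b$ and $\delta>0$, we would have $|g(b+\delta e_i,t)-g(b,t)|\ge\delta/j$ for all small $t$, although $g\to0$ pointwise. Baire's theorem finishes the proof. ∎

*Proof of Theorem A.*

**Step 1: limits of regular fibres.** Let $U$ be the set of points near which $F$ is $C^1$ of constant rank. It is tame, open, dense and flow-invariant. By continuity, (1) holds on all of $U$.

Choose a tame map $c:M\times(0,1)\to U$ with $|c(z,t)-z|<t$. Put
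$$L_{z,t}=\{y\in U:F(y)=F(c(z,t))\},\qquad L_z=\{y\in M:\lim_{t\to0}\operatorname{dist}(y,L_{z,t})=0\}.$$
The $L_z$ form a tame family, and $z\in L_z$. Each flow map is a homeomorphism of $M$ preserving every $L_{z,t}$. So it preserves every $L_z$.

**Step 2: the integrals.** The sets $KL_z$ may overlap, so we pass to the partition they generate. Define
$$x\sim y\quad\Longleftrightarrow\quad\text{for all }z\in M:\ \big(x\in KL_z\iff y\in KL_z\big).$$
This is a tame equivalence relation. Its classes are $K$-invariant and flow-invariant, and the class of $z$ is contained in $KL_z$. Let $q:M\to M\subset\mathbb R^n$ be a tame map whose fibres are these classes, and let $\bar q$ be the induced map on $M/K$.

**Step 3: regularity on $S$.** Near each of its points, $S$ has a parametrization $\pi\circ s$, where $s$ is an analytic map from a ball into $M$.

To see this for a leaf, fix a point $x$ above it. The analytic slice theorem gives $K$-invariant analytic functions near $Kx$ that restrict to coordinates on the stratum. Select $f_1,\dots,f_d$ among them whose reduced vector fields form a basis of $T_{\pi(x)}S$, and put $s(t)=\phi^{f_1}_{t_1}\cdots\phi^{f_d}_{t_d}(x)$. For a submanifold of a leaf, compose with an analytic parametrization. After shrinking the ball, $s$ is tame.

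Thus $q\circ s$ is tame, and so analytic on a dense open set. Let $S^\circ\subset S$ be the set of points near which $\bar q|_S$ is smooth of constant rank. It is open and dense. It is flow-invariant because the flows preserve $\bar q$.

**Step 4: isotropy.** Fix a point $\pi(z)\in S^\circ$, with $z$ in the image of $s$. Near the corresponding parameter, the fibre of $q\circ s$ is a tame smooth submanifold. Writing it as a graph gives a tame smooth parametrization $\tau$, defined on a ball $B$. It suffices to show that $\pi s\tau$ is isotropic at a dense set of points of $B$.

Every point $s\tau(b)$ is equivalent to $z$, and so lies in $KL_z$. By definable choice there are tame maps $\sigma$ and $\sigma_t$ with
$$\sigma(b)\in L_z,\qquad\pi\sigma=\pi s\tau,$$
$$\sigma_t(b)\in L_{z,t},\qquad|\sigma_t(b)-\sigma(b)|<\operatorname{dist}(\sigma(b),L_{z,t})+t .$$
Then $\sigma_t\to\sigma$ pointwise. Let $b$ be a point given by Lemma 5.

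Since $F\circ\sigma_t$ is constant, the image of $d_b\sigma_t$ lies in $\ker dF$. Passing to the limit in (1) gives
$$\omega(u,u'+\zeta_M)=0\qquad\text{for all }u,u'\in\operatorname{im}d_b\sigma,\ \zeta\in\mathfrak k. \tag{2}$$
Such vectors $u,u'$ are tangent to the preimage of the stratum, and they project to vectors tangent to the leaf. Hence, at $\sigma(b)$,
$$u=V_f+\xi_M,\qquad u'=V_h+\eta_M$$
for some $K$-invariant $f,h$ and some $\xi,\eta\in\mathfrak k$. By (2) and (N),
$$0=\omega(u,u'-\eta_M)=-\omega(V_h,V_f+\xi_M)=\{f,h\}(\sigma(b)).$$
The last number is the symplectic form of the leaf, evaluated on $d\pi(u)$ and $d\pi(u')$. This proves assertion 1.

**Step 5: action charts.** Take a nonempty flow-invariant open subset of $S$ and intersect it with $S^\circ$. Let $m$ be the maximal rank of $\bar q$ on the intersection, and choose $m$ components of $\bar q$ that are independent at some point of it. The subset where they are independent is open and flow-invariant, and there they form a complete set of integrals. By Proposition 4 it contains an action chart. This proves assertion 2. ∎

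## 5. Proof of Theorem C

### 5.1 A descent criterion

For a set $\mathfrak A$ of functions on $M$, let $T_x(\mathfrak A)$ be the set of velocities at $x$ of smooth curves along which all members of $\mathfrak A$ are constant. At singular points it can be much smaller than $\ker d_x\mathfrak A$.

**Proposition 6.** *Let $\mathfrak F$ be a set of smooth $K$-invariant integrals on $M$. Assume:*

**(C)** *For each $x\in M$ and $u\in T_x(\mathfrak F)$, there is a covector $\alpha$ vanishing on $T_x(\mathfrak H)$ such that $df(u)=\alpha(V_f)$ for all $K$-invariant $f$.*

*Then, on every stratum or leaf $N$, the equality $\ker d(\mathfrak F|_N)=D$ holds on a dense open set.*

*Proof.* Work at a point $\pi(x)$ near which both $d(\mathfrak F|_N)$ and $d(\mathfrak H|_N)$ have constant rank. Such points form a dense open set. There, the kernel of either family of differentials is the tangent space of the corresponding level set.

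The inclusion $D\subset\ker d(\mathfrak F|_N)$ is clear. Let $v\in\ker d(\mathfrak F|_N)$. It is the velocity of a curve in a level set of $\mathfrak F|_N$. Lifting this curve gives $u\in T_x(\mathfrak F)$ above $v$. Let $\alpha$ be given by (C).

Let $f$ be $K$-invariant, with $d(f|_N)$ vanishing on $D_{\pi(x)}$. Then $dH(V_f)=-df(V_H)=0$ at $x$ for all $H\in\mathfrak H$. So the projection of $V_f(x)$ is the velocity of a curve in a level set of $\mathfrak H|_N$. This curve has a lift with initial velocity $V_f(x)$, so $V_f(x)\in T_x(\mathfrak H)$. Therefore
$$d(f|_N)(v)=df(u)=\alpha(V_f)=0.$$
Every covector on $N$ is the differential of a $K$-invariant function, so $v\in D$. ∎

In our examples $\mathfrak F$ is analytic and $N$ is a connected analytic manifold. So $d(\mathfrak F|_N)$ has constant rank on a dense open set. By Theorem B, the first part of Theorem C follows once (C) is verified.

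### 5.2 Cotangent bundles and Heisenberg doubles

In these cases every joint level set $\mathcal L$ of $\mathfrak H$ is a submanifold, including the singular ones. We exhibit an equivariant analytic map $\Psi$ from $M$ to a real representation of $K$ such that
$$\ker d_x\Psi=P^\sharp\big((T_x\mathcal L)^\circ\big)\qquad\text{for every }x\in M, \tag{3}$$
where $\mathcal L$ is the level set through $x$ and $^\circ$ denotes the annihilator. The maps $\Psi$ are built from the known conserved quantities [R, F23]. What we need is that (3) holds at singular points too.

Given (3), let $\mathfrak F$ be the pullback by $\Psi$ of a finite generating set of invariant polynomials. Its members are integrals, because $dH\in(T_x\mathcal L)^\circ$ for $H\in\mathfrak H$. Invariant polynomials separate $K$-orbits. So, for $u\in T_x(\mathfrak F)$, the vector $d\Psi(u)$ is tangent to $K\Psi(x)$. By (3), $u=\xi_M-P^\sharp\alpha$ for some $\xi\in\mathfrak k$ and $\alpha\in(T_x\mathcal L)^\circ$. Then $df(u)=\alpha(V_f)$ for $K$-invariant $f$, which is (C).

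**The cotangent bundle.** Write $T^*K=\{(g,J)\}=K\times\mathfrak k$, and write tangent vectors as $(\dot gg^{-1},\dot J)$. The canonical bracket gives
$$P^\sharp\langle\xi,dJ\rangle=(\xi,[\xi,J]),\qquad P^\sharp\langle\xi,dg\,g^{-1}\rangle=(0,-\xi).$$

For the invariant functions of $J$, a level set is the product of $K$ and an adjoint orbit. Its conormal covectors are $\langle\xi,dJ\rangle$ with $[\xi,J]=0$. Take $\Psi=(J,\operatorname{Ad}_g^{-1}J)$. Both sides of (3) equal $\{(\xi,0):[\xi,J]=0\}$.

For the class functions of $g$, a level set is the product of a conjugacy class and $\mathfrak k$. Its conormal covectors are $\langle\xi,dg\,g^{-1}\rangle$ with $\operatorname{Ad}_g\xi=\xi$. Take $\Psi=(g,J-\operatorname{Ad}_g^{-1}J)$. Both sides of (3) equal $\{(0,\xi):\operatorname{Ad}_g\xi=\xi\}$.

**The Heisenberg double.** We use the conventions of [FF, §4]. Here $M=K^{\mathbb C}$, realized as a matrix group, and
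$$X=g_Lb_R^{-1}=b_Lg_R^{-1},\qquad g_L,g_R\in K,\quad b_L,b_R\in B,$$
are the Iwasawa decompositions. The summands of $\mathfrak k^{\mathbb C}=\mathfrak k\oplus\mathfrak b$ are maximal isotropic for $\operatorname{Im}\langle\cdot,\cdot\rangle$.

For $\eta\in K$, write $\eta b_L=b_L'\tilde\eta$ with $b'_L\in B$ and $\tilde\eta\in K$. The action of $\eta$ sends $b_L$ to $b_L'$, and conjugates $g_R$ and $b_Rb_R^\dagger$ by $\tilde\eta$. It therefore conjugates each of the following by $\eta$:
$$\Psi_1=\big(b_Lb_L^\dagger,\ b_Lb_Rb_R^\dagger b_L^\dagger\big),\qquad\Psi_2=b_Lg_Rb_L^{-1}.$$

Represent a covector $\alpha$ at $X$ by $A\in\mathfrak k^{\mathbb C}$, so that $\alpha(XZ)=\operatorname{Im}\langle Z,A\rangle$. With $\varrho=\frac12(\pi_{\mathfrak k}-\pi_{\mathfrak b})$, the bracket of [FF] reads $P^\sharp\alpha=\varrho(\operatorname{Ad}_XA)X+X\varrho(A)$. Consequently
$$P^\sharp\alpha=X\pi_{\mathfrak k}(A)\ \text{ if }\operatorname{Ad}_XA\in\mathfrak k,\qquad P^\sharp\alpha=-X\pi_{\mathfrak b}(A)\ \text{ if }\operatorname{Ad}_XA\in\mathfrak b. \tag{4}$$

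For the dressing-invariant functions of $b_R$, the level sets are the double cosets $KXK$. The conormal conditions are $A\in\mathfrak k$ and $\operatorname{Ad}_XA\in\mathfrak k$. By (4), the right side of (3) is
$$X\mathfrak k\cap\mathfrak kX=\ker db_L\cap\ker db_R=\ker d\Psi_1 .$$

For the class functions of $g_R$, write $X=bg^{-1}$. The level set is $B\mathcal C^{-1}$, where $\mathcal C$ is the conjugacy class of $g$. Its tangent space is $\mathfrak bX+X(1-\operatorname{Ad}_g)\mathfrak k$. The conormal covectors are $A=\operatorname{Ad}_g\beta$ with $\beta$ in
$$\mathfrak b_g=\{\beta\in\mathfrak b:\operatorname{Ad}_g\beta-\beta\in\mathfrak k\}.$$
By (4), the right side of (3) is $X\mathfrak b_g$.

For the left side, take $\dot b=b\beta$ and $\dot g=\kappa g$, with $\beta\in\mathfrak b$ and $\kappa\in\mathfrak k$. Then
$$\dot\Psi_2=b(\beta+\kappa-\operatorname{Ad}_g\beta)gb^{-1},\qquad\dot X=X(\operatorname{Ad}_g\beta-\kappa).$$
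So $\ker d\Psi_2=X\mathfrak b_g$, and (3) holds.

### 5.3 Moduli spaces

Fix $\rho\in M=\operatorname{Hom}(\pi_1\Sigma,K)$. All homology and cohomology groups have coefficients in $\mathfrak k$, twisted by $\operatorname{Ad}\rho$. The quotient of $T_\rho M$ by the tangent space of the $K$-orbit is $H^1(\Sigma)$. So the annihilator of that tangent space is $H_1(\Sigma)$.

We use the following known description of the bracket, due to Goldman [Go] and, for the quasi-Poisson bivector at every $\rho$, to Li-Bland and Ševera [LS]. Up to a nonzero constant, which we absorb, the restriction of $P$ to $H_1(\Sigma)$ is the twisted intersection form. Equivalently, $[V_f]=\sharp\,df$ for $K$-invariant $f$, where $\sharp$ is the skew-symmetric map
$$\sharp:H_1(\Sigma)\cong H^1(\Sigma,\partial\Sigma)\to H^1(\Sigma).$$

Let $i:\Gamma\to\Sigma$ be the inclusion of the multicurve, and let $\Sigma'$ be the complement of an open tubular neighbourhood of $\Gamma$. Excision and duality give $H^1(\Sigma,\Sigma')\cong H_1(\Gamma)$. The exact sequence of the pair becomes
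$$H^0(\Sigma')\to H_1(\Gamma)\xrightarrow{\ \sharp\,i_*\ }H^1(\Sigma)\to H^1(\Sigma'). \tag{5}$$

For each component $\Sigma_v$ of $\Sigma'$, take finitely many invariant polynomials separating the $K$-orbits in $\operatorname{Hom}(\pi_1\Sigma_v,K)$. Let $\mathfrak F$ consist of their pullbacks to $M$. For $H\in\mathfrak H$ we have $dH\in i_*H_1(\Gamma)$. By (5), $[V_H]$ restricts to zero on $\Sigma'$, so $\mathfrak F$ consists of integrals.

If $u\in T_\rho(\mathfrak F)$, then $[u]$ restricts to zero on $\Sigma'$. By (5), $[u]=-\sharp\alpha$ for some $\alpha\in i_*H_1(\Gamma)$. Vectors in $T_\rho(\mathfrak H)$ restrict to zero in $H^1(\Gamma)$, so $\alpha$ vanishes on them. Skew-symmetry gives $df(u)=\alpha(\sharp\,df)=\alpha(V_f)$. This is (C).

**The rank.** Assume the hypotheses of the last part of Theorem C, and extend $\Gamma$ to a pants decomposition. Fix $0<\theta<\pi/2$ with $\theta/\pi$ irrational. Let $\mathcal C\subset SU(2)$ be the class with eigenvalues $e^{\pm i\theta}$.

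A product of two elements of $\mathcal C$ can have any angle in $[0,2\theta]$. So there are three elements of $\mathcal C$ with product $1$. They do not commute, and each generates a dense subgroup of a circle. Hence they generate a dense subgroup of $SU(2)$. Since $\mathcal C=\mathcal C^{-1}$, copies of this representation on the pants glue to a representation of $\pi_1\Sigma$.

Compose it with Kostant's principal homomorphism $SU(2)\to K$ [Ko]. The image of that homomorphism has finite centralizer, and the image of each circle has a maximal torus as its centralizer. For the resulting $\rho$, we get $H^0(\Sigma')=0$. Moreover, the differentials of the class functions span the $k\ell$-dimensional space $H_1(\Gamma)$.

By (5), there are $k\ell$ fields $V_H$ that are independent at $\rho$ modulo the $K$-orbit. Since $\rho$ has finite stabilizer, this persists at nearby points, which include points of the principal stratum. On the other hand, the differentials of $\mathfrak H$ never span more than $k\ell$ dimensions. This completes the proof of Theorem C. ∎

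## 6. Sharpness

**Example 1: tameness cannot be dropped.** Let $Z$ be the cotangent bundle of a closed hyperbolic surface, with geodesic Hamiltonian $h$. Let $K=SO(2)$ rotate the second factor of $M=Z\times T^*\mathbb R^2$. Let $\mathfrak H$ consist of the functions of $H=h+p\cdot x$.

On $Y=\{x\ne0\}$, the function $\log|x|$ grows at unit speed along the flow of $H$. So $K\times\mathbb R$ acts freely and properly, and conditions 1)–4) hold.

The fixed set $Z\times\{0\}$ is a leaf, and the reduced flow on it is the geodesic flow. That flow has a dense orbit in each positive energy level. An action chart would carry at least two independent integrals, so none exists. Thus the hypotheses of [FF] alone do not control the singular strata.

**Example 2: some condition such as (N) is necessary.** Let $K$ be trivial. On $Z=U(1)^3\times\mathbb R=\{(u,s)\}$, take the nondegenerate Poisson bivector
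$$\partial_1\wedge\partial_2+(\sqrt2\,\partial_1+\sqrt3\,\partial_2+\partial_3)\wedge\partial_s ,$$
where $\partial_j$ rotates the $j$-th factor. On $Z'=\mathbb C^3\times\mathbb R=\{(w,s')\}$, take the negative of the same expression.

On $M=Z\times Z'$, let $\mathfrak H$ be generated by the seven real components of
$$F=(s-s',\ u_1\bar w_1,\ u_2\bar w_2,\ u_3\bar w_3).$$
They are invariant under the diagonal action of $U(1)^3\times\mathbb R$. Hence they commute, and their flows are translations along the orbits of that action. All data are algebraic, and $\ker dF=D$ where $w_1w_2w_3\neq0$.

On the leaf $Z\times\{0\}$, however, the orbits are dense in 3-tori. As $\dim Z=4$, there is no action chart.

**Example 3: the charts of Theorem A need not be exact.** Let $K=U(1)$ act on $\mathbb C^4$ with weights $(0,0,1,2)$. Put
$$I_1=\tfrac12|z_1|^2,\qquad I_2=\tfrac12|z_2|^2,\qquad I_3=\tfrac12(|z_3|^2+|z_4|^2).$$
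Let $\mathfrak H$ be generated by $I_1+\sqrt2I_2$, $I_2I_3$ and $I_3$. Conditions 1)–4) hold with $Y=\{I_1I_2I_3\ne0\}$, and so do the hypotheses of Theorem A. On the leaf $z_3=z_4=0$, the generic orbit is an irrational winding. So there is no exact chart.

**Example 4: the integrals in Theorem B need not extend globally.** Let $K$ be trivial and $M=\mathbb R^3=\{(x,y_1,y_2)\}$, with $\{y_i,x\}=y_i$ and $\{y_1,y_2\}=0$. Let $\mathfrak H$ consist of the functions of $x$. The flow of $x$ is $y\mapsto e^ty$, so conditions 1)–4) hold with $Y=\{y\neq0\}$ and $G=\mathbb R$. But every continuous integral on $M$ depends on $x$ alone.

For noncompact $G$, the assertion of [FF, Theorem 2.14] about integrals on all of $M_*/K$ therefore needs an extra hypothesis, since the extension by zero used there can be discontinuous. Their statements on $Y/K$ are unaffected, and Theorem C supplies global integrals in all their examples.
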